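\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\elem}{\epsilon}

\title[Exponentially Dense Matroids]{Projective Geometries in Exponentially Dense Matroids: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nelson proved that, in a minor-closed class of matroids omitting some rank-$(a+1)$ uniform matroid, the number of rank-$a$ sets needed to cover a rank-$r$ member is either polynomially bounded in $r$, or is $O(q^r)$ for a prime power $q$ such that the class includes every $\GF(q)$-representable matroid. The known proof occupies three papers. We give a short counting proof of the whole theorem, including the case $a=1$ due to Geelen and Kabell. Beyond basic matroid theory, it uses only the Veblen--Young characterisation of projective geometries.
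\end{abstract}

\maketitle

\section{Introduction}

For a matroid $M$ and an integer $a \ge 1$, let $\tau_a(M)$ be the least size of a collection of sets of rank at most $a$ whose union contains every nonloop of $M$. (Ignoring loops matters only in rank zero, where it gives $\tau_a(M)=0$.) Our purpose is to give a short proof of the following theorem of Nelson~\cite{part2}.

\begin{theorem}\label{main}
For every integer $a \ge 1$ and every minor-closed class $\cM$ of matroids, one of the following holds for some integer $c>0$:
\begin{enumerate}
\item\label{m1} every $M \in \cM$ satisfies $\tau_a(M) \le r(M)^c$;
\item\label{m2} for some prime power $q$, every $\GF(q)$-representable matroid is in $\cM$, and every $M \in \cM$ satisfies $\tau_a(M) \le cq^{r(M)}$;
\item\label{m3} every uniform matroid of rank $a+1$ is in $\cM$.
\end{enumerate}
\end{theorem}

The theorem establishes part of a conjecture of Geelen~\cite{openprobs}, and has recently been applied by Ge~\cite{ge}. The only earlier proof that we know of has three stages, each relying on the one before (see also~\cite{thesis}). Geelen and Kabell~\cite{gk} treated the case $a=1$. Geelen and Nelson~\cite{part1} used `pyramids' of thick sets to handle general $a$, with an extra polynomial factor in (\ref{m2}). Nelson~\cite{part2} removed that factor by building a `stack' of non-representable pieces, moving it into the span of a projective geometry by a connectivity argument, and then projecting.

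Our proof replaces all three stages and assumes no result from any of them. It is an induction on classes of matroids. For an integer $q \ge 1$, a line is \emph{$q$-long} if it has at least $q+2$ points. The \emph{$q$-link} of a nonloop $e$ of $M$ is the matroid $(M|X)/e$, where $X$ is the union of $\{e\}$ and all $q$-long lines through $e$. For a minor-closed class $\cM$, let $\partial_q\cM$ consist of all minors of $q$-links in members of $\cM$; this is a minor-closed subclass of $\cM$.

Fix integers $1 \le a<b$, and let $\cU(a,b)$ be the class obtained by excluding $U_{a+1,b}$ as a minor. A class is \emph{polynomially bounded} if it satisfies (\ref{m1}) for some $c$. For a real number $\mu \ge 1$, it is \emph{$\mu$-bounded} if its members satisfy $\tau_a(M) = O(\mu^{r(M)})$, and it is \emph{$q$-sparse} if it is $\mu$-bounded for some $\mu<q$. It is easy to show that repeatedly applying $\partial_q$ to a $(q+1)$-sparse class eventually leaves only matroids of rank zero. Theorem~\ref{main} then follows from the next two results, which carry bounds back from $\partial_q\cM$ to $\cM$.

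\begin{theorem}\label{mainpoly}
Let $\cM \subseteq \cU(a,b)$ be minor-closed. If $\partial_1\cM$ is polynomially bounded, then so is $\cM$.
\end{theorem}

\begin{theorem}\label{mainexp}
Let $\cM \subseteq \cU(a,b)$ be minor-closed, and let $q \ge 2$ be an integer.
\begin{enumerate}
\item\label{e1} If $\partial_q\cM$ is $q$-bounded, then so is $\cM$.
\item\label{e2} If $\partial_q\cM$ is $q$-sparse and $\cM$ is not, then $q$ is a prime power and every $\GF(q)$-representable matroid is in $\cM$.
\end{enumerate}
\end{theorem}

There are two counting arguments. Section~\ref{thicksec} shows that small links force a matroid to have few maximal thick flats of rank at least $2$. This reduces the problem to matroids without such flats. Section~\ref{thinsec} shows that, in a suitable extremal matroid of this kind, almost every parallel class created by contracting a rank-$j$ flat has exactly $q^j$ elements. That one fact gives both the constant factor and the projective geometries.

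Several ingredients have earlier sources. Controlling density through the long lines at a point goes back to Kung~\cite{kung} and is central to~\cite{gk}. Our thick flats are a variant of the thick sets in~\cite{part1}, and Lemma~\ref{fewblocks} is an analogue of the bound given there for `scattered' sets. The construction in Lemma~\ref{terminate} is essentially a pyramid in the sense of~\cite{gk,part1}, and its covering number is estimated as in~\cite[Section~2]{ge}, which adapts an argument of Nelson and Norin.

\section{Preliminaries}

Our terminology is that of Oxley~\cite{oxley}. Matroids are finite, and minor-closed classes are taken to be nonempty and closed under isomorphism. \emph{Points} and \emph{lines} are flats of rank $1$ and $2$, and $\elem(M)$ counts the points of $M$. We abbreviate $X \cup \{e\}$ to $X+e$ and $X-\{e\}$ to $X-e$.

We need two known facts, and include their short proofs. The first comes from Geelen and Kabell~\cite{gkb}.

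\begin{lemma}\label{hyperplanes}
Let $M$ be a matroid of rank $j \ge 2$.
\begin{enumerate}
\item\label{h1} If $m \ge j$ and $M$ has no $U_{j,m}$-restriction, then $E(M)$ is a union of at most $m^{j-1}$ hyperplanes.
\item\label{h2} If $M \in \cU(a,b)$ and $j>a$, then $E(M)$ is a union of at most $b^a$ hyperplanes.
\end{enumerate}
Consequently $\cU(a,b)$ is $b^a$-bounded.
\end{lemma}
\begin{proof}
For (\ref{h1}), extend a basis to a maximal set $X$ such that $M|X$ is uniform. Then $|X|<m$, and each element of $M$ is spanned by some $j-1$ elements of $X$. For (\ref{h2}), contract an independent set of size $j-a-1$ and apply (\ref{h1}) with $m=b$. Induction on rank now gives $\tau_a(M) \le b^{a r(M)}$ for all $M \in \cU(a,b)$.
\end{proof}

The second is the case of equality in a bound of Kung~\cite{kung}.

\begin{lemma}\label{kung}
Let $q \ge 2$ and $n \ge 4$ be integers. If a simple rank-$n$ matroid $M$ has $\frac{q^n-1}{q-1}$ elements and no $U_{2,q+2}$-minor, then $q$ is a prime power and $M \cong \PG(n-1,q)$.
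\end{lemma}
\begin{proof}
For each minor $N$ of $M$ and nonloop $e$ of $N$ we have $\elem(N) \le q\elem(N/e)+1$, so $\elem(N) \le \frac{q^{r(N)}-1}{q-1}$ by induction. When $N=M$, equality must hold for every $e$, so every line of $M$ has $q+1$ points. Any two coplanar lines meet, since otherwise contracting an element of one would give a line with at least $q+2$ points. By the Veblen--Young theorem (see~\cite[Section~6.1]{oxley}), a simple matroid of rank at least $4$ in which all lines have at least three points and coplanar lines meet is a projective geometry over a finite field. The line size shows that this field has order $q$.
\end{proof}

\section{Links}

In this section $q \ge 1$ is an integer and $\cM$ is a minor-closed class. We first show that our induction terminates.

\begin{lemma}\label{terminate}
If $\cM$ is $(q+1)$-sparse, then there is an integer $h \ge 0$ such that every matroid in $\partial_q^h\cM$ has rank zero.
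\end{lemma}
\begin{proof}
Call a simple matroid $N$ \emph{$h$-spread} if $r(N) \le h+1$, $|E(N)|=(q+1)^h$, and $|X| \le (q+1)^{r_N(X)}$ for all $X \subseteq E(N)$. Such a matroid has $\tau_a(N) \ge (q+1)^{h-a}$, so $\cM$ contains none when $h$ is large. Every matroid of positive rank has the $0$-spread minor $U_{1,1}$. It therefore suffices to prove, for an arbitrary minor-closed class $\cM$, that if $\partial_q\cM$ has an $h$-spread member $N$, then $\cM$ has an $(h+1)$-spread member.

Suppose that $N$ arises from the $q$-link of $e$ in $M_0 \in \cM$ by contracting an independent set $C$ and deleting elements. Let $M=M_0/C$, so that $N$ is a restriction of $M/e$. For each $x \in E(N)$, the $q$-long line $\cl_{M_0}(\{e,x\})$ is skew to $C$, so $L_x=\cl_M(\{e,x\})$ is a $q$-long line of $M$. These lines are distinct because $N$ is simple. On each $L_x$, choose $q+1$ nonloops that are parallel neither to each other nor to $e$, and let $Y$ be the set of all chosen elements. Then $M|Y$ is simple, has rank at most $h+2$, and has $(q+1)^{h+1}$ elements.

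Given $X \subseteq Y$, let $X'=\{x \in E(N) : L_x \cap X \ne \varnothing\}$, so $r_N(X')=r_{M/e}(X)$. If $|X|=|X'|$, then $|X| \le (q+1)^{r_N(X')} \le (q+1)^{r_M(X)}$. Otherwise $X$ has two elements on some $L_x$ and hence spans $e$, so
\[|X| \le (q+1)|X'| \le (q+1)^{r_N(X')+1}=(q+1)^{r_M(X)}.\]
Thus $M|Y$ is $(h+1)$-spread.
\end{proof}

A bound on $\partial_q\cM$ will always be used in the following way.

\begin{lemma}\label{linkcover}
Let $\beta,\mu \ge 1$ be such that $\tau_a(N) \le \beta\mu^{r(N)}$ for all $N \in \partial_q\cM$. Let $M \in \cM$, let $C$ be independent in $M$, and let $e$ be a nonloop of $M/C$. Then there are at most $\beta\mu^{r(M)}$ flats of $M$, each of rank at most $a+|C|+1$, such that for every $q$-long line $L$ of $M/C$ through $e$, one of these flats contains $L \cup C$.
\end{lemma}
\begin{proof}
Cover the nonloops of the $q$-link of $e$ in $M/C$ with at most $\beta\mu^{r(M)}$ sets $Z$ of rank at most $a$ in the link, and take the flats $\cl_M(Z \cup C \cup \{e\})$. These suffice because each $L$ is spanned in $M/C$ by $e$ and one nonloop of the link.
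\end{proof}

\section{Thick Flats}\label{thicksec}

Let $q \ge 1$ and $t \ge \max(b,q+2,6)$ be integers. Set $m_{a+1}=t$, and for $k=a,a-1,\dotsc,1$ set
\[d_k=m_{k+1}^a \qquad\text{and}\qquad m_k=t^2d_k^a.\]
These numbers are powers of $t$ whose exponents depend only on $a$ and $k$, and $m_1>\dotsb>m_{a+1} \ge b>a$.

A flat is \emph{thick} if it is a point, or if it has rank $k \in \{2,\dotsc,a\}$ and contains a $U_{k,m_k}$-restriction. A \emph{block} is a maximal thick flat, and a \emph{$k$-block} is a block of rank $k$. Let $n_k(M)$ be the number of $k$-blocks of $M$. Every nonloop lies in a block, so
\begin{equation}\label{blockcover}
\tau_a(M) \le n_1(M)+\dotsb+n_a(M).
\end{equation}

If $F$ is a thick flat of rank $k \ge 2$, then a flat not containing $F$ includes fewer than $k$, and so fewer than $t$, elements of a given $U_{k,m_k}$-restriction in $F$. This gives the following property, which is trivial for $k=1$:
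\begin{itemize}
\item[$(*)$] If at most $td_k^a$ flats cover a thick rank-$k$ flat $F$, then one of them contains $F$.
\end{itemize}

\begin{lemma}\label{fewblocks}
Let $M \in \cU(a,b)$, $1 \le k \le a$ and $i \ge 0$. Each flat $G$ of $M$ of rank at most $k+i$ contains at most $d_k^i$ $k$-blocks.
\end{lemma}
\begin{proof}
We use induction on $i$. We may assume that $r_M(G)>k$ and that $G$ contains a $k$-block, so $G$ is not thick. By Lemma~\ref{hyperplanes}(\ref{h1}) if $r_M(G) \le a$, and by Lemma~\ref{hyperplanes}(\ref{h2}) otherwise, $G$ is a union of at most $m_{k+1}^a=d_k$ flats of smaller rank. By $(*)$, each $k$-block in $G$ lies in one of these flats, and by induction each of them contains at most $d_k^{i-1}$ $k$-blocks.
\end{proof}

For the next two lemmas, let $\cM \subseteq \cU(a,b)$ be minor-closed, and let $\beta \ge 1$ and $\mu \ge \frac{t}{t-2}$ be real numbers such that
\[\tau_a(N) \le \beta\mu^{r(N)} \quad\text{for all } N \in \partial_q\cM.\]
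Call $k \in \{1,\dotsc,a\}$ \emph{admissible} if $k \ge 2$ or $q=1$.

We will count $k$-blocks by contracting an element that disturbs few of them. A nonloop $e$ \emph{spoils} a $k$-block $G$ if $e \in G$, or if $\cl_M(G+e)=\cl_M(G'+e)$ for some $k$-block $G' \ne G$.

\begin{lemma}\label{goodelement}
If $k$ is admissible and $M \in \cM$ has a $k$-block, then some nonloop of $M$ spoils at most $n_k(M)/t+3d_k^a\beta\mu^{r(M)}$ $k$-blocks.
\end{lemma}
\begin{proof}
Let $F$ be a $k$-block, let $B$ be a basis of $F$, and let $D=d_k^a\beta\mu^{r(M)} \ge 1$. Say that $z \in B$ \emph{captures} a $k$-block $G$ if $G \subseteq L \cup (B-z)$ for some $q$-long line $L$ of $M/(B-z)$ through $z$. By Lemma~\ref{linkcover}, there are at most $\beta\mu^{r(M)}$ flats of rank at most $k+a$ such that each block captured by $z$ lies in one of them. So $z$ captures at most $D$ $k$-blocks, by Lemma~\ref{fewblocks}.

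Suppose that $k=q=1$, and let $B=\{e\}$. If $e$ spoils a $1$-block $G \ne F$, then the line $\cl_M(G+e)$ contains three distinct points $F,G,G'$, so $e$ captures $G$. Hence $e$ spoils at most $1+D$ $1$-blocks, as required.

Now suppose that $k \ge 2$, and choose $U \subseteq F$ with $M|U \cong U_{k,m_k}$. Call a $k$-block $G \ne F$ \emph{near} if $r_M(F \cup G)=k+1$, and \emph{far} otherwise.

\begin{claim}
At most $2D$ $k$-blocks are near.
\end{claim}
\begin{proof}[Proof of claim:]
Fix distinct $x,y \in B$, and let $G$ be near. As $B \not\subseteq G$, there is some $z \in \{x,y\}$ such that $C=B-z$ is not contained in $G$. The set $L=\cl_M(F \cup G)-C$ is a line of $M/C$ through $z$. As $P$ ranges over the points of this line, the sets $P \cup C$ are rank-$k$ flats of $M$ that cover $G$, and none equals $G$. By $(*)$ there are more than $t \ge q+2$ of them. So $L$ is $q$-long, and $G$ is captured by $x$ or $y$.
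\end{proof}

\begin{claim}
Each far $k$-block $G$ is spoiled by at most $|U|/t$ elements of $U$.
\end{claim}
\begin{proof}[Proof of claim:]
If $e \in U$ spoils $G$, then $e \in \cl_M(G \cup G')$ for some $k$-block $G' \subseteq \cl_M(F \cup G)$ with $r_M(G \cup G') \le k+1$; here we take $G'=G$ if $e \in G$. Since $r_M(F \cup G) \le k+a$, Lemma~\ref{fewblocks} allows at most $d_k^a$ choices for $G'$. As $G$ is far, none of the flats $\cl_M(G \cup G')$ contains $F$, so each includes fewer than $t$ elements of $U$. The claim follows, since $td_k^a=|U|/t$.
\end{proof}

By averaging, some $e \in U$ spoils at most $n_k(M)/t$ far $k$-blocks. At most $1+2D \le 3D$ $k$-blocks are not far, so $e$ satisfies the lemma.
\end{proof}

\begin{lemma}\label{countblocks}
There is an integer $p$, depending only on $a$, such that $n_k(M) \le t^p\beta\mu^{r(M)}$ for all $M \in \cM$ and all admissible $k$.
\end{lemma}
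\begin{proof}
For $k=a,a-1,\dotsc,1$, set $\gamma_k=td_k^a\bigl(3+\sum_{j=k+1}^a\gamma_j\bigr)$. Each $\gamma_k$ is a polynomial in $t$ determined by $a$ and $k$, so it is at most $t^p$ for a suitable $p$. We prove that $n_k(M) \le \gamma_k\beta\mu^r$ for all admissible $k$, by induction on $r=r(M)$. We may assume that $M$ has a $k$-block; let $e$ be given by Lemma~\ref{goodelement}.

If a $k$-block $G$ is not spoiled by $e$, then $(M/e)|G=M|G$, so $\cl_{M/e}(G)$ is a thick rank-$k$ flat of $M/e$. Different unspoiled blocks give different flats. Each such flat either is a $k$-block of $M/e$, or lies in a $j$-block $H$ of $M/e$ with $j>k$. In the second case $G$ lies in the flat $H+e$ of $M$, which has rank at most $a+1$ and so contains at most $d_k^a$ $k$-blocks by Lemma~\ref{fewblocks}. Therefore
\[n_k(M) \le \frac{n_k(M)}{t}+3d_k^a\beta\mu^r+n_k(M/e)+d_k^a\sum_{j=k+1}^a n_j(M/e).\]
The inductive hypothesis and the inequality $1/\mu \le 1-2/t$ now give
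\[\Bigl(1-\frac1t\Bigr)n_k(M) \le \Bigl(\frac{\gamma_k}{\mu}+\frac{\gamma_k}{t}\Bigr)\beta\mu^r \le \Bigl(1-\frac1t\Bigr)\gamma_k\beta\mu^r.\qedhere\]
\end{proof}

The bound is polynomial in $t$, so we can afford to let $t$ be the rank. This settles the polynomial case.

\begin{proof}[Proof of Theorem~\ref{mainpoly}]
Suppose that $\tau_a(N) \le r(N)^c$ for all $N \in \partial_1\cM$, and let $M \in \cM$ have rank $r \ge \max(b,6)$. Apply Lemma~\ref{countblocks} to the class of minors of $M$, with $q=1$, $t=r$, $\beta=r^c$ and $\mu=\frac{r}{r-2}$. Every $k$ is admissible, and $\mu^r \le \exp\bigl(\frac{2r}{r-2}\bigr)<21$, so (\ref{blockcover}) gives $\tau_a(M) \le 21ar^{p+c}$. In smaller ranks $\tau_a$ is bounded by Lemma~\ref{hyperplanes}, and $\tau_a(M)=r(M)$ when $r(M) \le 1$. Hence $\cM$ is polynomially bounded.
\end{proof}

\section{Thin Matroids}\label{thinsec}

When $q \ge 2$, it remains to count the $1$-blocks. Throughout this section, $q \ge 2$ is an integer, $\mu \ge \frac32$ is a real number, and $\cM \subseteq \cU(a,b)$ is a minor-closed class for which $\partial_q\cM$ is $\mu$-bounded. We define thickness using $t=\max(b,q+2,6)$. Then $\mu \ge \frac{t}{t-2}$, so Lemma~\ref{countblocks} applies.

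A matroid is \emph{thin} if it is simple and has no $U_{k,m_k}$-restriction with $2 \le k \le a$. Every point of a thin matroid is a block, so by Lemma~\ref{fewblocks}, a rank-$j$ set in a thin member of $\cM$ has at most $d_1^j$ elements. We may thus define $s(r)$ to be the largest number of elements in a thin member of $\cM$ of rank at most $r$.

Choosing one nonloop from each $1$-block of a matroid gives a thin restriction. Together with Lemma~\ref{countblocks}, this shows that all $M \in \cM$ satisfy
\begin{equation}\label{blockbounds}
n_1(M) \le s(r(M)) \qquad\text{and}\qquad \sum_{k=2}^a n_k(M)=O(\mu^{r(M)}).
\end{equation}
In particular, by (\ref{blockcover}),
\begin{equation}\label{reduction}
\tau_a(M) \le s(r(M))+O(\mu^{r(M)}).
\end{equation}

We consider ranks at which $s$ grows about as fast as $q^r$, or faster. An infinite set $R$ of positive integers is \emph{steep} if, as $r \to \infty$ in $R$,
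\[\mu^r=o(s(r)) \qquad\text{and}\qquad s(r-j) \le \bigl(q^{-j}+o(1)\bigr)s(r)\]
for each fixed $j \ge 0$. At such ranks, the extremal thin matroids share a counting property with projective geometries. Call a simple matroid $N$ \emph{$n$-extendable} if, for every flat $F$ of rank at most $n$, there is some $x \in E(N)-F$ such that
\[|\cl_N(H+x)-H|=q^{r_N(H)} \quad\text{for every flat } H \subseteq F.\]

\begin{lemma}\label{getextendable}
Let $R$ be steep and let $n \ge 1$ be an integer. If $r \in R$ is sufficiently large, then every thin $N \in \cM$ with $r(N) \le r$ and $|E(N)|=s(r)$ is $n$-extendable.
\end{lemma}
\begin{proof}
All estimates are for $r \to \infty$ in $R$, and are uniform in $N$ and in the flats considered. Note that sets of rank at most $a+n$ in $N$ have $O(1)$ elements.

Let $H$ be a flat of $N$ of rank $j \le n$. The sets $\cl_N(H+x)-H$ with $x \notin H$ are the points of the loopless matroid $N/H$; we call them \emph{fibres}. They partition $E(N)-H$, and each has $O(1)$ elements.

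\begin{claim}
There are at most $(q^{-j}+o(1))s(r)$ fibres.
\end{claim}
\begin{proof}[Proof of claim:]
By (\ref{blockbounds}), at most $s(r-j)$ fibres are $1$-blocks of $N/H$. The others lie in the $O(\mu^r)$ blocks of $N/H$ of larger rank, each of which has $O(1)$ elements. The claim follows because $R$ is steep.
\end{proof}

\begin{claim}
Only $O(\mu^r)$ fibres have more than $q^j$ elements.
\end{claim}
\begin{proof}[Proof of claim:]
Let $\{e_1,\dotsc,e_j\}$ be a basis of $H$, and let $N_i=N/\{e_1,\dotsc,e_i\}$. A fibre $A$ meets $|A|$ points of $N_0$ and just one point of $N_j$. So if $|A|>q^j$, then for some $i$, contracting $e_i$ merges at least $q+1$ points of $N_{i-1}$ that meet $A$. None of these points contains $e_i$, since $A \cap H=\varnothing$. Thus $A$ meets a $q$-long line of $N_{i-1}$ through $e_i$. By Lemma~\ref{linkcover}, all such lines, for all $i$, are covered by $O(\mu^r)$ flats of $N$ of rank at most $a+n$. These flats have $O(\mu^r)$ elements in total, and the fibres are disjoint.
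\end{proof}

Summing over the fibres $A$ and using the first claim, we get
\[\sum_A\bigl(q^j-|A|\bigr) \le (1+o(1))s(r)-\bigl(s(r)-|H|\bigr)=o(s(r)).\]
The terms are integers, and by the second claim the negative terms have total absolute value $O(\mu^r)=o(s(r))$. Hence only $o(s(r))$ terms are nonzero. It follows that all but $o(s(r))$ elements $x$ of $N$ satisfy $|\cl_N(H+x)-H|=q^j$.

A flat $F$ of rank at most $n$ has $O(1)$ elements, and so contains $O(1)$ flats $H$. For large $r$, some $x \notin F$ therefore works for all of them.
\end{proof}

\begin{lemma}\label{useextendable}
If $N$ is $n$-extendable, then
\begin{enumerate}
\item\label{x1} no restriction of $N$ of rank at most $n$ has a $U_{2,q+2}$-minor, and
\item\label{x2} $N$ has a rank-$n$ flat with $\frac{q^n-1}{q-1}$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a restriction of rank at most $n$ has a $U_{2,\ell}$-minor. Then $N$ has flats $C \subseteq F$ of ranks $j$ and $j+2 \le n$, with distinct rank-$(j+1)$ flats $H_1,\dotsc,H_\ell$ between them. Choose $x$ for $F$ as in the definition of extendability. For each flat $H \subseteq F$ we have $\cl_N(H+x) \cap F=H$, since $x \notin F$; so the set $A_H=\cl_N(H+x)-F$ has $q^{r_N(H)}$ elements. The rank-$(j+2)$ flats $\cl_N(H_i+x)$ are distinct, so any two of them meet exactly in the rank-$(j+1)$ flat $\cl_N(C+x)$. Thus the sets $A_{H_i}$ are subsets of $A_F$ that pairwise meet exactly in $A_C$, and
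\[q^j+\ell(q^{j+1}-q^j) \le q^{j+2}.\]
This gives $\ell \le q+1$, proving (\ref{x1}).

By extendability, each flat of rank $j<n$ lies in a flat of rank $j+1$ with exactly $q^j$ more elements. Starting from the empty flat, we obtain (\ref{x2}).
\end{proof}

\section{The Main Result}

Both parts of Theorem~\ref{mainexp} now follow by choosing a steep set. We keep the notation of Section~\ref{thinsec}.

\begin{proof}[Proof of Theorem~\ref{mainexp}]
For (\ref{e1}), take $\mu=q$, and suppose that $\cM$ is not $q$-bounded. By (\ref{reduction}), the function $f(r)=(s(r)+1)q^{-r}$ is unbounded. Let $R$ be the set of positive integers $r$ such that $f(r)>f(i)$ whenever $0 \le i<r$. Along $R$ we have $f(r) \to \infty$ and $s(r-j) \le q^{-j}(s(r)+1)$, so $R$ is steep. By Lemma~\ref{getextendable}, for some $r \in R$ there is an $(a+1)$-extendable matroid $N \in \cM$ with $s(r)$ elements and rank at most $r$.

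Let $e \in E(N)$. For $2 \le k \le a$ we have $m_k-k \ge t^2-t \ge q$, so $U_{k,m_k}$ has a $U_{2,q+2}$-minor. Lemma~\ref{useextendable}(\ref{x1}) therefore shows that $\si(N/e)$ is thin. It also shows that $N$ has no $q$-long line. Hence
\[s(r)+1 \le q\elem(N/e)+2 \le q\bigl(s(r-1)+1\bigr).\]
This says that $f(r) \le f(r-1)$, contradicting $r \in R$.

For (\ref{e2}), choose $\mu$ with $\frac32 \le \mu<q$ such that $\partial_q\cM$ is $\mu$-bounded, and choose real numbers $\mu<\nu_1<\nu_2<\dotsb$ tending to $q$. As $\cM$ is not $\nu_i$-bounded, (\ref{reduction}) shows that $s(r)\nu_i^{-r}$ is an unbounded function of $r$. We can thus choose positive integers $r_1<r_2<\dotsb$ so that the value of this function at $r_i$ exceeds $1$ and all of its earlier values. Then $s(r_i) \ge \nu_1^{r_i}$, and $s(r_i-j) \le \nu_i^{-j}s(r_i)$ for $0 \le j \le r_i$, so $\{r_1,r_2,\dotsc\}$ is steep.

By Lemma~\ref{getextendable}, $\cM$ has an $n$-extendable member for every $n \ge 4$. By Lemmas~\ref{useextendable} and~\ref{kung}, it follows that $q$ is a prime power and $\PG(n-1,q) \in \cM$ for every $n \ge 4$. Each $\GF(q)$-representable matroid is isomorphic to a minor of one of these geometries.
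\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that (\ref{m3}) fails, so $\cM \subseteq \cU(a,b)$ for some $b>a$. By Lemma~\ref{hyperplanes}, there is a least integer $q \ge 1$ such that $\cM$ is $(q+1)$-sparse. Let $\cM_i=\partial_q^i\cM$. Lemma~\ref{terminate} gives a chain
\[\cM=\cM_0 \supseteq \cM_1 \supseteq \dotsb \supseteq \cM_h\]
in which $\tau_a$ is identically zero on $\cM_h$.

If $q=1$, then $h$ applications of Theorem~\ref{mainpoly} give (\ref{m1}). If $q \ge 2$, then $h$ applications of Theorem~\ref{mainexp}(\ref{e1}) show that $\cM$ is $q$-bounded. Moreover $\cM_h$ is $q$-sparse, while $\cM_0$ is not, by the minimality of $q$. So for some $i$ the class $\cM_{i+1}$ is $q$-sparse and $\cM_i$ is not. By Theorem~\ref{mainexp}(\ref{e2}), $q$ is a prime power and every $\GF(q)$-representable matroid is in $\cM_i \subseteq \cM$. Thus (\ref{m2}) holds.
\end{proof}

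We end by recovering the excluded-minor formulations of~\cite{part1,part2}.

\begin{corollary}
For all integers $1 \le a<b$, $n \ge 1$ and $q \ge 2$, there is an integer $c>0$ such that the following hold for each $M \in \cU(a,b)$.
\begin{enumerate}
\item If $\tau_a(M)>r(M)^c$, then $M$ has a $\PG(n-1,q')$-minor for some prime power $q'$.
\item If $\tau_a(M)>cq^{r(M)}$, then $M$ has a $\PG(n-1,q')$-minor for some prime power $q'>q$.
\end{enumerate}
\end{corollary}
\begin{proof}
In each case, apply Theorem~\ref{main} to the class of matroids in $\cU(a,b)$ having no minor of the stated kind. The first class must be polynomially bounded. The second is either polynomially bounded or $q_0$-bounded for some prime power $q_0 \le q$, and so is $q$-bounded.
\end{proof}

\end{document}
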